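# A short proof that the mapping locus of nondegenerate CR maps is semianalytic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Della Sala, Lamel and Reiter proved that the mapping locus of finitely nondegenerate maps from a minimal real-analytic CR germ is locally semianalytic. We give a short proof that uses neither Segre sets nor jet parametrization. A lemma on two filtrations shows that the ring of the mapping equations is finitely generated. Its real points integrate to maps, and the Tarski–Seidenberg theorem finishes the proof.

## 1. Introduction

Let $M\subset\mathbb C^N$ be a real-analytic CR submanifold, for example a generic one, and let $p\in M$. Choose real-analytic coordinates $x\in\mathbb R^m$ on $M$ with $p=0$. Let $\bar L_1,\dots,\bar L_n$ be a real-analytic basis of CR vector fields, with conjugates $L_1,\dots,L_n$. We use two basic facts [3, Chapter I].

* $M$ is *minimal* at $p$ if and only if the $L_j$, the $\bar L_j$ and their iterated brackets span $\mathbb CT_pM$.
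* A real-analytic germ $f$ on $M$ extends holomorphically if and only if all $\bar L_jf=0$.

Let $M'\subset\mathbb C^{N'}_w$ be a real-analytic subvariety, and let $\mathcal I_q(M')$ be its ideal at $q$. A holomorphic germ $H$ at $p$ with $H(M)\subset M'$ is *$\ell$-finitely nondegenerate* if the vectors

$$\bar L_{j_1}\cdots\bar L_{j_k}\,\varrho_w(H,\bar H)\big|_{x=0},\qquad 0\le k\le \ell, \tag{1}$$

with $\varrho\in\mathcal I_{H(p)}(M')$, span $\mathbb C^{N'}$. The *mapping locus* $E_\ell\subset M'$ is the set of values $H(p)$ of such maps.

**Theorem 1** (della Sala–Lamel–Reiter [7, Theorem 1]). *If $M$ is minimal at $p$, then $E_\ell$ is semianalytic near every point of $M'$.*

Minimality is not repeated in the statement in [7], but it is assumed in the proof there (Section 4). Appendix B shows that the theorem is false without it.

We prove a version with parameters. Let $\rho=(\rho_1,\dots,\rho_d)$ be complex-valued real-analytic functions of $(w,\epsilon)$ on an open set $\Omega\subset\mathbb C^{N'}\times\mathbb R^e$. A *solution* with parameter $\epsilon$ is a real-analytic germ $H:(M,0)\to\mathbb C^{N'}$ such that

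$$\bar L_jH=0,\qquad \rho(H,\bar H,\epsilon)=0 .$$

Let $E(\rho)$ be the set of pairs $(H(0),\epsilon)$ coming from solutions for which the vectors (1), with $\varrho=\rho_i(\cdot,\cdot,\epsilon)$, span $\mathbb C^{N'}$.

**Theorem 2.** *If $M$ is minimal at $p$, then $E(\rho)$ is semianalytic near every point of $\Omega$.*

By Leibniz's rule, it is enough in (1) to let $\varrho$ run through generators of the ideal. So Theorem 2 contains Theorem 1 whenever generators of $\mathcal I_q(M')$ also generate at nearby points. This holds for submanifolds and for all coherent subvarieties. It is also the setting of the proof in [7], where it is built into Definition 4. Theorem 2 likewise covers nondegenerate maps into the general deformations $M'_\epsilon$ of that definition. Appendix A deduces Theorem 1 for non-coherent $M'$ as well.

### Previous work

The only proof of Theorem 1 that I know is the one in [7]. It follows the equidimensional work of della Sala, Juhlin and Lamel [6], and has six stages.

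1. Derive Lamel's reflection identity [15], keeping track of the rational dependence of every Taylor coefficient on the jets [8].
2. Iterate this identity along the Segre sets.
3. Apply the minimality criterion of Baouendi, Ebenfelt and Rothschild for Segre maps [1].
4. Invert a Segre map, as in [2], to get a convergent parametrization of all maps by their jets.
5. Reduce the resulting infinitely many equations to finitely many by Frisch's theorem [10].
6. Eliminate the jets by Łojasiewicz's form of the Tarski–Seidenberg theorem.

Complete differential systems for CR maps go back to Han [13] and Ebenfelt [9] for hypersurfaces. In arbitrary codimension they are due to Kim and Zaitsev [14], whose method is again based on Segre sets.

### What is new

The proof in Sections 2 and 3 keeps only stage 6 and a linear form of stage 1, which is Cramer's rule. Minimality enters only through the elementary Lemma 3. Apart from the two facts above, the proof uses:

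* the Noetherianity of polynomial rings over convergent power series;
* flows of analytic vector fields;
* the Tarski–Seidenberg theorem, which says that projections of semialgebraic sets are semialgebraic.

It uses no theorem on convergence, finite determination or parametrization of CR maps. Unlike [7], it gives no explicit jet order, but the theorem does not need one.

Lemma 3 combines two classical observations. The characteristic variety of a $\mathcal D$-module does not depend on the good filtration, and derivations in characteristic zero preserve nilpotent elements. The lemma was suggested by the integrability of characteristics [11], which we do not need. For characteristic varieties in the study of bracket-generating distributions, see Kruglikov [16].

The two appendices go beyond what is proved in [7] and are not used in Sections 2 and 3.

## 2. Two filtrations

Let $R$ be a module over the ring of linear differential operators with coefficients in $\mathbb C\{x\}$. A *filtration* will mean a chain $0=F_{-1}\subset F_0\subset F_1\subset\cdots$ of $\mathbb C\{x\}$-submodules of $R$ with $\partial_iF_k\subset F_{k+1}$.

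**Lemma 3.** *Let $M$ be minimal at $0$. Let $F$ and $G$ be filtrations such that, for all $j$ and all $k\ge0$,*

$$\bar L_jF_k\subset F_k,\qquad L_jG_k\subset G_k,\qquad F_k\subset G_{k+\ell},\qquad G_k\subset F_{k+\ell}.$$

*Then there is $s\ge1$ such that $\partial^\alpha F_0\subset F_{s-1}$ whenever $|\alpha|=s$.*

*Proof.* A vector field $Y$ induces an operator $\hat Y$ of degree one on $\operatorname{gr}F=\bigoplus_k F_k/F_{k-1}$. These operators commute with each other and with $\mathbb C\{x\}$, because commutators have lower order. Call $Y$ *nilpotent* if $\hat Y$ is nilpotent. This means that for some $a\ge1$,

$$Y^aF_k\subset F_{k+a-1}\quad\text{for all }k\ge0.$$

The nilpotent fields form a $\mathbb C\{x\}$-module.

*Using $G$ instead of $F$ gives the same notion.* Indeed, iterating the last inclusion $b=2\ell+1$ times gives

$$Y^{ab}G_k\subset Y^{ab}F_{k+\ell}\subset F_{k+\ell+ab-b}\subset G_{k+ab-1},$$

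and the converse is symmetric. In particular, all $\bar L_j$ and all $L_j$ are nilpotent.

*If $Y$ is nilpotent, so are $[\bar L_j,Y]$ and $[L_j,Y]$.* Since $\bar L_j$ preserves each $F_k$, it also induces an operator of degree zero on $\operatorname{gr}F$. Let $\delta$ be the commutator with this operator. Then $\delta\hat X=\widehat{[\bar L_j,X]}$ for every field $X$. So $\delta$ is a derivation of the commutative algebra generated by all the $\hat X$. If $\hat Y^a=0$, Leibniz's rule gives

$$0=\delta^a(\hat Y^a)\equiv a!\,(\delta\hat Y)^a \pmod{\hat Y}.$$

Hence $\delta\hat Y$ is nilpotent. The same argument with $G$ handles $[L_j,Y]$.

Thus all iterated brackets of the $L_j$ and $\bar L_j$ are nilpotent. By minimality they contain a frame, so $\partial_1,\dots,\partial_m$ are nilpotent. Every sufficiently long product of the commuting operators $\hat\partial_i$ therefore vanishes. ∎

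## 3. Proof of Theorem 2

We work near a point of $\Omega$, which we take to be the origin.

### Step 1. The ring of the equations

Let $\mathcal O=\mathbb C\{x,w,\bar w,\epsilon\}$. Let $P$ be the polynomial ring over $\mathcal O$ in the components of vectors $w^{(\alpha)},\bar w^{(\alpha)}$, for $\alpha\in\mathbb N^m\setminus\{0\}$. Put $w^{(0)}=w$ and $\bar w^{(0)}=\bar w$. The ring $P$ carries a conjugation and the commuting total derivatives

$$D_i=\partial_{x_i}+\sum_{\alpha\in\mathbb N^m}\left(w^{(\alpha+e_i)}\cdot\partial_{w^{(\alpha)}}+\bar w^{(\alpha+e_i)}\cdot\partial_{\bar w^{(\alpha)}}\right).$$

Differential operators on $M$ act on $P$, with $\partial_i$ acting as $D_i$. For $f\in P$, let $f[H]$ be the result of substituting $\partial^\alpha H$ for $w^{(\alpha)}$ and $\partial^\alpha\bar H$ for $\bar w^{(\alpha)}$.

Put $Q_k=\mathcal O[\bar w^{(\alpha)}:|\alpha|\le k]$. For $f\in Q_k$ define

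$$\theta_jf=\bar L_jf-f_w\cdot\bar L_jw\in Q_{k+1}.$$

This is $\bar L_j$ applied with $w$ held fixed, so $\theta_j$ commutes with $\partial_w$. If $H$ is a solution, then $(\theta_jf)[H]=\bar L_j(f[H])$. So the vectors (1) are the vectors $f_w[H](0)$, where $f$ runs through the finite list

$$\theta_{j_1}\cdots\theta_{j_k}\rho_i\in Q_\ell,\qquad 0\le k\le\ell .$$

Choose an $N'$-tuple $\phi$ from this list and put $\Delta=\det\phi_w\in Q_\ell$. Let $E_\Delta$ be the set of pairs $(H(0),\epsilon)$ coming from solutions with $\Delta[H](0)\ne0$. Then $E(\rho)$ is a finite union of such sets, so it suffices to treat one of them.

Let $I\subset P[1/(\Delta\bar\Delta)]$ be the ideal generated by the components of $\rho$ and of the $\bar L_jw$, their conjugates, and all total derivatives of these. Define

$$R=P[1/(\Delta\bar\Delta)]\,/\,I .$$

The conjugation and the $D_i$ pass to $R$. By the definition of $\theta_j$, we have $\phi=0$ in $R$.

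### Step 2. $R$ is a finitely generated $\mathcal O$-algebra

In this step, subrings stand for their images in $R$. The equation $D_i\phi=0$ says that the entries of $\phi_w\,D_iw$ lie in $Q_{\ell+1}$. By Cramer's rule, the entries of $D_iw$ lie in $Q_{\ell+1}[1/\Delta]$. It follows that

$$D_i\,Q_k[1/\Delta]\subset Q_{k+1}[1/\Delta]\qquad(k\ge\ell). \tag{2}$$

Applying (2) repeatedly to $w$, whose entries lie in $Q_\ell$, gives

$$\overline{Q_k}\subset Q_{k+\ell}[1/\Delta]\qquad(k\ge0). \tag{3}$$

For $k\ge0$ put

$$G_k=Q_{2\ell+1+k}[1/(\Delta\bar\Delta)],\qquad F_k=\overline{G_k}.$$

We check the hypotheses of Lemma 3.

* By (3), $F_k\subset G_{k+\ell}$.
* By (3), the ring $Q_{2\ell}[1/\Delta]$ contains $\mathcal O$, $\Delta$ and $\bar\Delta$. By (2), each $D_i$ therefore maps $\mathcal O[1/(\Delta\bar\Delta)]$ into $G_0$. Hence $D_iG_k\subset G_{k+1}$.
* Since $L_j\bar w=0$, we have $L_j\bar w^{(\alpha)}=[L_j,D^\alpha]\bar w\in Q_{|\alpha|}$. Together with the previous item, this gives $L_jG_k\subset G_k$.

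The remaining hypotheses follow by conjugation.

Lemma 3 gives $s$ such that $D^\alpha F_0\subset F_{s-1}$ for $|\alpha|=s$. In particular, the entries of $w^{(\beta)}$ lie in $F_{s-1}$ for $|\beta|=2\ell+1+s$. Thus $F_s=F_{s-1}$. This finitely generated $\mathcal O$-algebra is then stable under all $D_i$. It contains $w$, $\bar w$ and $1/(\Delta\bar\Delta)$, so it equals $R$.

### Step 3. Real points of $R$ give solutions

Choose $\eta_1,\dots,\eta_r\in P[1/(\Delta\bar\Delta)]$ whose classes generate $R$ over $\mathcal O$. Taking real and imaginary parts, we may assume that they are real. The surjection

$$\kappa:\mathcal O[y_1,\dots,y_r]\to R,\qquad y\mapsto\eta,$$

respects conjugation if the $y_k$ are regarded as real. Since $\mathcal O[y]$ is Noetherian, the kernel $J$ of $\kappa$ is generated by a finite tuple $g=g(x,w,\epsilon,y)$. We claim that for all $(q,\epsilon)$ near the origin,

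$$(q,\epsilon)\in E_\Delta\iff g(0,q,\epsilon,y)=0\ \text{ for some }y\in\mathbb R^r. \tag{4}$$

The proof uses finitely many identities, which do not depend on $H$, $q$ or $\epsilon$. Each involves finitely many germs from $\mathcal O$ and, after clearing denominators, is polynomial in the other variables. So they all hold for $(x,w,\epsilon)$ in one fixed neighbourhood of the origin, with no bound on the other variables.

*Proof of $\Rightarrow$.* Each entry of $g(x,w,\epsilon,\eta)$ is a finite combination of generators of $I$. These generators vanish along any solution $H$. If $\Delta[H](0)\neq0$, we may therefore take $y=\eta[H](0)$.

*Proof of $\Leftarrow$.* We lift each $D_i$ to a real vector field $V_i$ on $(x,w,\epsilon,y)$-space. Put $V_ix_j=\delta_{ij}$ and $V_i\epsilon=0$. For each remaining real coordinate $c$, let $V_ic\in\mathcal O[y]$ be a real preimage of $D_i\kappa(c)$. By the chain rule, $\kappa V_i=D_i\kappa$.

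For $f\in P$, define $\tilde f\in\mathcal O[y]$ by substituting $V^\alpha w$ for $w^{(\alpha)}$ and $V^\alpha\bar w$ for $\bar w^{(\alpha)}$. Then $\kappa(\tilde f)$ is the class of $f$. Choose $h$ with $\kappa(h)=1/\Delta$. The following finitely many objects have all their entries in $J$:

$$V_ig,\qquad [V_i,V_j],\qquad \rho,\qquad \widetilde{\bar L_jw},\qquad 1-h\tilde\Delta. \tag{5}$$

Let $z=(0,q,\epsilon,y)$ be a zero of $g$. Let $J_z$ be the ideal generated by $g$ in the ring of analytic germs at $z$. By (5), the $V_i$ preserve $J_z$ and commute modulo $J_z$.

For small $t\in\mathbb R^m$, let $\gamma(t)$ be the image of $z$ under the time-one flow of $t\cdot V=\sum t_iV_i$. It has the form $\gamma(t)=(t,H(t),\epsilon,y(t))$, where $H$ is real-analytic and $H(0)=q$. For every analytic germ $f$ at $z$, Taylor's formula gives

$$f(\gamma(t))=\sum_k\frac{\big((t\cdot V)^kf\big)(z)}{k!}=\sum_\alpha\frac{t^\alpha}{\alpha!}\,(V^\alpha f)(z).$$

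The order of the factors $V_i$ does not matter here, because elements of $J_z$ vanish at $z$. This formula shows that

$$g\circ\gamma=0,\qquad \partial_i(f\circ\gamma)=(V_if)\circ\gamma .$$

By the second identity, $\partial^\alpha H=(V^\alpha w)\circ\gamma$. The last three items of (5) now give $\rho(H,\bar H,\epsilon)=0$, $\bar L_jH=0$ and $\Delta[H](0)\ne0$. This proves (4).

### Step 4. Elimination

The real and imaginary parts of $g(0,q,\epsilon,y)$ are polynomials in $y$ of bounded degree. Their coefficient vector $c(q,\epsilon)$ is real-analytic. By Tarski–Seidenberg, the coefficient vectors of such systems that have a real zero form a semialgebraic set $S$. By (4), $E_\Delta=c^{-1}(S)$ near the origin, and this set is semianalytic. ∎

## Appendix A. Non-coherent targets

We deduce Theorem 1 for an arbitrary real-analytic $M'$ from Theorem 2. The idea is to fit generators of the ideals $\mathcal I_q(M')$, after rescaling, into analytic families.

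We use normalization, the finite mapping theorem and the coherence of ideal sheaves of complex analytic sets [12]. We also use that closures of semianalytic sets are semianalytic [4], and the following standard fact.

**(F)** *A finite holomorphic map sends semianalytic sets to semianalytic sets.*

Indeed, locally the map is a projection $(u,t)\mapsto u$ of a set on which each $t_j$ is a root of a Weierstrass polynomial with coefficients holomorphic in $u$. Division by these polynomials and their conjugates makes all defining functions polynomial in $t,\bar t$. Then Tarski–Seidenberg applies as in Step 4.

**The ideals.** We work near $0\in\mathbb C^{N'}=\mathbb R^\nu\subset\mathbb C^\nu$. Complexifying real equations for $M'$ gives a complex analytic set $Y_0$ in a small ball $U\subset\mathbb C^\nu$. Put $Y_{j+1}=\operatorname{Sing}Y_j$ and $S_j=\mathbb R^\nu\cap\operatorname{Reg}Y_j$. Then $M'=\bigcup S_j$. Each $S_j$ is maximally totally real in $\operatorname{Reg}Y_j$, being the fixed set of conjugation.

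Let $\pi:\tilde Y\to U$ be the disjoint union of the normalizations $\pi_j$ of the $Y_j$. Let $Z$ be the closure of $\bigsqcup\pi_j^{-1}(S_j)$. It is semianalytic. Put $Z_q=Z\cap\pi^{-1}(q)$. For a holomorphic germ $f$ at $q\in M'$,

$$f\in\mathcal I_q(M')\iff f\circ\pi=0\text{ near }Z_q. \tag{6}$$

The forward implication is the identity theorem on the normal space $\tilde Y$. The converse follows from the properness of $\pi$.

**Families of generators.** Shrink $U$ so that functions $t_1,\dots,t_s$ generate $\pi_*\mathcal O_{\tilde Y}$. Every fibre of $\pi$ then has at most $s$ points, and the $t_j$ separate them. So on every fibre, one of the functions $t=\sum_jk^jt_j$ with $1\le k\le s^3$ is injective. After shrinking $U$ again, each such $t$ satisfies a monic equation $A(u,t)=0$ with coefficients holomorphic on $U$.

For each such $t$, and each splitting of $\deg A$ into two summands, define

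$$W=\{(u,c):\Gamma(u,c)=0\},\qquad \Gamma(u,c)=A_1A_2-A(u,\cdot).$$

Here $c$ lists the coefficients of monic polynomials $A_1,A_2$ of the chosen degrees. The projection $W\to U$ is finite, and $\delta=\det\Gamma_c$ is, up to sign, the resultant of $A_1$ and $A_2$. Let $T\subset W$ be the set where $A_1(t(a))=0$ for some $a\in\pi^{-1}(u)$. It is analytic by the finite mapping theorem.

Call $b=(q,c)\in W$ *good* if

$$q\in M',\qquad\delta(b)\ne0,\qquad Z_q=\{a\in\pi^{-1}(q):A_1(t(a))=0\}.$$

The good points form a semianalytic set, by (F) applied to $W\times_U\tilde Y\to W$. Every $q\in M'\cap U$ lies under a good point of one of the finitely many $W$. To see this, choose $t$ injective on $\pi^{-1}(q)$, and let $A_1$ collect the roots in $t(Z_q)$ with their full multiplicities.

Near a good point $b$, the set $W$ is the graph of a holomorphic map $\sigma_b$. Since $A_1$ and $A_2$ are coprime, $T$ is locally the part of this graph over $\bigcup_{a\in Z_q}\pi(\tilde Y,a)$. Fix any $b_0\in W$, and let a tuple $h$ generate the ideal sheaf of $T$ near $b_0$. By (6), $h(u,\sigma_b(u))$ generates $\mathcal I_q(M')$ for every good $b=(q,c)$ near $b_0$.

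**Rescaling.** We use the substitution from Tougeron's implicit function theorem. For any $b=(q,c)$ near $b_0$, with $\delta=\delta(b)$ and $v\in\mathbb R^\nu$, Taylor's formula gives

$$\Gamma(q+|\delta|^4v,\,c+\delta\tau)-\Gamma(b)=\delta\Gamma_c\tau+\delta^2K=\delta\Gamma_c\big(\tau+\operatorname{adj}(\Gamma_c)K\big).$$

Here $K(b,v,\tau)=O(|v|+|\tau|^2)$ is real-analytic. The equation $\tau+\operatorname{adj}(\Gamma_c)K=0$ has a real-analytic solution $\tau(b,v)$ near $(b_0,0)$ with $\tau(b,0)=0$. Put

$$\rho(v,b)=h\big(q+|\delta|^4v,\ c+\delta\tau(b,v)\big).$$

For good $b$, the tuple $\rho(\cdot,b)$ generates the ideal at $0$ of $|\delta|^{-4}(M'-q)$. Translations and dilations are biholomorphic, so $q\in E_\ell$ if and only if $(0,b)\in E(\rho)$.

By Theorem 2, the good points lying over $E_\ell$ form a semianalytic subset of each $W$. By (F), $E_\ell$ is semianalytic near $0$. ∎

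## Appendix B. Minimality cannot be dropped

**Proposition 4.** *There are generic real-analytic submanifolds $(M,0)\subset\mathbb C^5$ and $M'\subset\mathbb C^7$ such that $E_\ell$ is not locally semianalytic for any $\ell\ge1$.*

*Proof.* Let $\omega=(1,-\sqrt2)$. In coordinates $X=(z_1,z_2,s,\zeta_1,\zeta_2)$, define $M$ near $0$ by

$$\zeta_j=u_je^{i\omega_j|z_1|^2}\quad(u\in\mathbb R^2),\qquad \operatorname{Im}s=|z|^2+2\operatorname{Re}\big((u_1+iu_2)z_1^2\bar z_2^2\big).$$

The CR fields of $M$ are tangent to the Heisenberg sphere $\Sigma=M\cap\{\zeta=0\}$. Let $M'$ consist of the points $(X,f,\lambda)$ with $X\in M$, $\lambda\in\mathbb R$ and

$$\operatorname{Im}\big(fe^{-i\lambda|z_1|^2}\big)=\sum_{k\in\mathbb N^2}u^k\,\frac{\sin\big((k\cdot\omega-\lambda)|z_1|^2\big)}{k\cdot\omega-\lambda}. \tag{7}$$

Each quotient is entire in $\lambda$, and the sum is analytic for small $u$ and $z$. Put $q_\lambda=(0,0,\lambda)$. It suffices to show that $\{\lambda:q_\lambda\in E_\ell\}$ and its complement are both dense in $\mathbb R$.

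If $\lambda\in\mathbb Q\setminus\mathbb Z$, then $|k\cdot\omega-\lambda|\ge C_\lambda/(1+|k|)$ for some $C_\lambda>0$. So the map

$$X\mapsto\Big(X,\ \sum_k\frac{\zeta^k}{k\cdot\omega-\lambda},\ \lambda\Big)$$

converges near $0$ and sends $M$ into $M'$. It is 1-finitely nondegenerate: the gradients of the five defining equations give $ds,d\zeta_1,d\zeta_2,df,d\lambda$, and the term $|z|^2$ supplies $dz_1,dz_2$. Hence $q_\lambda\in E_\ell$.

Now let $\lambda$ belong to the dense set $\{k\cdot\omega:k\in\mathbb N^2\}$. Suppose that $H=(G,F,\Lambda)$ is finitely nondegenerate with $H(0)=q_\lambda$. Write $G=(Z,S,W)$.

*The map $G$ restricts to an automorphism of $\Sigma$.* Suppose a holomorphic $h$ satisfies $h(0)=0$ and $h=\mu\bar h$ on $\Sigma$, with $\mu$ real-analytic. Then $h=0$ on $\{\zeta=0\}$: complexify, put $\bar z=\bar s=0$, and then put only $\bar s=0$.

This applies to $W_1$, $W_2$ and $\Lambda-\lambda$. If $G|_\Sigma=0$, it also applies to $F$. In that case $H$ would be constant on $\Sigma$, and the vectors (1) would span only five dimensions. So $(Z,S)$ is a nonconstant local self-map of $\Sigma$. By the Poincaré–Alexander theorem [5, Chapter 15], every such map is a fractional linear automorphism.

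*The map $G$ is invertible.* Otherwise the real matrix $W_\zeta(0)$ annihilates some $v\in\mathbb R^2\setminus\{0\}$. The complexification of $M$ contains the points

$$z=(a,0),\quad\bar z=(0,b),\quad\zeta=\bar\zeta=tv,\quad\bar s=0,\quad s=2it(v_1+iv_2)a^2b^2 .$$

Insert these in the equation for $\operatorname{Im}S$ and differentiate at $t=0$. Since $W_\zeta(0)v=0$, the quartic term contributes only terms of order at least five in $(a,b)$.

At $t=0$, the vectors $Z$ and $\bar Z$ are constant vectors multiplied by $a'=a/(1+\alpha a)$ and $b'=b/(1+\beta b)$ respectively, for some constants $\alpha,\beta$. We obtain

$$S_s(0)(v_1+iv_2)\,a'^2b'^2=h_0(a')+h_1(b')+b'h_2(a')+a'h_3(b')+O(5)$$

for some holomorphic $h_0,\dots,h_3$. The right side has no $a'^2b'^2$ term, while $S_s(0)\neq0$. This is a contradiction, so $G$ is invertible. Replacing $H$ by $H\circ G^{-1}$, we may assume $G=\mathrm{id}$.

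*The resonance.* Use $(z,\operatorname{Re}s,u)$ as coordinates on $M$. Let $\Box$ be the real operator $\partial_{z_1}\partial_{\bar z_1}-\partial_{z_2}\partial_{\bar z_2}$, evaluated at $z=0$, $\operatorname{Re}s=0$. For holomorphic $h$ we have

$$\Box h=i\,\mathcal Eh^0,\qquad\text{where }h^0(u)=h(0,0,u)\text{ and }\mathcal E=\textstyle\sum_j\omega_ju_j\partial_{u_j}.$$

Since $\Lambda$ is real on $M$, this gives $\mathcal E\Lambda^0=0$, so $\Lambda^0\equiv\lambda$. Applying $\Box$ to (7) then yields

$$(\mathcal E-\lambda)\operatorname{Re}F^0=\sum_ku^k .$$

For the $k$ with $k\cdot\omega=\lambda$, the coefficient of $u^k$ reads $0=1$. Hence $q_\lambda\notin E_\ell$. ∎
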